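\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gln}{\mathfrak{gl}(n)}
\newcommand{\sln}{\mathfrak{sl}(n)}
\newcommand{\son}{\mathfrak{so}(n)}
\newcommand{\spn}{\mathfrak{sp}(2n)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

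\title{Lax operator algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krichever and Sheinman that Lax
operators with values in a classical Lie algebra form an almost graded Lie
algebra with a local central extension. The proof treats all classical types
and all Tyurin data together. It uses one local conjugation and the
Riemann--Roch theorem for scalar functions.
\end{abstract}

\maketitle

\section{Introduction}

Lax operators on a curve $\Gamma$ of genus $g$ were introduced by Krichever
\cite{Kr1}. They are meromorphic matrix functions with poles at certain
marked points and with additional \emph{weak singularities} $\ga_s$. At each
$\ga_s$ the Laurent expansion is constrained by a vector $\al_s$. The pairs
$(\ga_s,\al_s)$ come from Tyurin's description of vector bundles \cite{Ty}.

Following Krichever and Novikov \cite{KN}, a decomposition of a Lie algebra
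into a direct sum of finite-dimensional spaces $\g_m$, $m\in\Z$, is an
\emph{almost grading} if $[\g_k,\g_l]$ involves only degrees at bounded
distance from $k+l$. A $2$-cocycle is \emph{local} if it vanishes on
$\g_k\times\g_l$ once $|k+l|$ exceeds a fixed bound. The central extension
defined by such a cocycle is again almost graded.

Krichever and Sheinman \cite{KS} considered Lax operators with two marked
points and with values in $\g=\gln$, $\sln$, $\son$, $\spn$. Their result has
three parts: these operators form a Lie algebra; it is almost graded with
$\dim\g_m=\dim\g$; and an explicit residue formula defines a local cocycle on
it. They computed with Laurent coefficients separately for each type.

The simplest earlier proof known to us is Sheinman's \cite{Sh1,Sh2}. It rests
on Vinberg's observation that the constraints come from a $\Z$-grading of
$\g$. There $\dim\g_m$ is found by counting the constraints, whose
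independence is taken for granted. The direct sum decomposition and the
estimate of brackets are quoted from Schlichenmaier \cite{Sch}, who
constructs a distinguished basis for any number of marked points. The cocycle
is treated by comparing two Laurent series term by term.

Our goal is a shorter, self-contained proof of all three parts. We start from
the fact that conjugation by a matrix $z^h$ removes a weak singularity. This
idea is not ours. For $\gln$ it is \cite[Lemma 2.1]{Kr1}, with an analogue for
connections in \cite[Lemma 2.1]{Kr2}. In general it is a form of Vinberg's
observation; see \cite{Sh2} and the matrix divisors $z^h$ of \cite{Sh3}. The
filtration by the order at a marked point, and the view of the cocycle as a
covariant derivative, appear in \cite{SS,Sch}.

We make two simplifications. First, the almost grading is obtained by
elimination of leading terms, which needs neither a distinguished basis nor a
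proof that the constraints are independent. Second, we take for $h$ the
residue of the very $1$-form that enters the cocycle. The six lemmas of
\cite[\S4]{KS} then reduce to one identity.

One qualification is necessary. Theorem 3.1 of \cite{KS} specifies the
subspaces $\g_m$ and states no restriction on the data. General position is
assumed in the restatement \cite{SS}, and some restriction is unavoidable:
for $\sln$ in genus one these subspaces always intersect. We prove the
literal statement, with its sharp bound, under a condition which is also
necessary for it. For all remaining data the same argument gives an almost
grading with $\dim\g_m=\dim\g$ and a larger bound.

In Section~\ref{S:lax} we prove that Lax operators form a Lie algebra.

In Section~\ref{S:grad} we construct the almost grading.

In Section~\ref{S:ext} we treat the cocycle, which completes the proof.

The Appendix is a supplement and is not used in these sections. It shows that
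for $g\ge2$, with two exceptions of rank one, our condition holds in general
position. This justifies what is assumed in \cite{KS,Sh1}.

\section{Lax operators and their commutator}\label{S:lax}

Let $P_+,P_-,\ga_1,\dots,\ga_K$ be distinct points of a compact Riemann
surface $\Gamma$ of genus $g$. In \cite{KS} one has $K=ng$; here $K$ is
arbitrary. For $\g=\spn$ let $\s$ be the matrix of the symplectic form, and
in the other cases let $\s=1$. For columns $x,y$ put
\[
 x\circ y=\begin{cases}
 xy^t,&\g=\gln,\ \sln,\\
 xy^t-yx^t,&\g=\son,\\
 (xy^t+yx^t)\s,&\g=\spn.
 \end{cases}
\]
Each $\ga_s$ carries a nonzero column $\al=\al_s$, with $\al^t\al=0$ in the
orthogonal case. Write $\al^\perp=\{\beta\mid\beta^t\s\al=0\}$, and let $z$
be a local coordinate centered at $\ga_s$.

Call a $\g$-valued meromorphic germ $L=\sum L_pz^p$ \emph{admissible} if its
pole is at most simple (at most double for $\spn$),
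\begin{equation}\label{E:adm}
 L_{-1}\in\al\circ\al^\perp,\qquad L_0\al\in\C\al,
\end{equation}
and, for $\spn$, also
\begin{equation}\label{E:admsp}
 L_{-2}\in\C\,\al\circ\al,\qquad \al^t\s L_1\al=0.
\end{equation}
These are the conditions of \cite[\S2]{KS}. A \emph{Lax operator} is a
meromorphic function $\Gamma\to\g$ which is admissible at every $\ga_s$ and
has no other poles except at $P_\pm$. Let $\gb$ be the space of Lax
operators.

Take any column $\eta$ with $\eta^t\s\al=1$ and put
\[
 h=\al\circ\eta .
\]
For $\gln$ and $\sln$ this is a projector onto $\C\al$. For $\son$ we can
make $\eta$ isotropic by adding a multiple of $\al$, which does not change
$h$. Thus for $\son$ and $\spn$ we have $h\al=\al$, $h\eta=-\eta$, and $h=0$
on the orthogonal complement of $\al,\eta$. In every case $z^h$ is
single-valued, and conjugation by $z^h$ multiplies the $j$-eigenspace of
$\ad h$ by $z^j$.

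\begin{lemma}\label{L:gauge}
A germ $L$ is admissible if and only if $\widetilde L=z^hLz^{-h}$ is
holomorphic.
\end{lemma}

\begin{proof}
The case of $\sln$ is contained in that of $\gln$, so we omit it. Let
$\g^{\ge j}$ be the sum of the eigenspaces of $\ad h$ with eigenvalues at
least $j$. Then $\widetilde L$ is holomorphic exactly when
$L_p\in\g^{\ge-p}$ for all $p$.

For $\gln$ we have $\g^{\ge1}=h\g(1-h)=\al\circ\al^\perp$ and $\g^{\ge2}=0$.
For $\son$ and $\spn$, the operation $\circ$ identifies the $\g$-module $\g$
with the exterior or symmetric square of the space of columns. Hence
$\g^{\ge1}=\al\circ\al^\perp$, $\g^{\ge2}=\C\,\al\circ\al$ (which is zero for
$\son$), and $\g^{\ge3}=0$. This gives the conditions with $p<0$.

The form $\tr XY$ is invariant and nondegenerate, so $\g^{\ge-p}$ is the
orthogonal complement of $\g^{\ge p+1}$. Since $\tr\bigl(X(\al\circ\beta)\bigr)$
equals $\beta^t\s X\al$ up to a factor $2$, the conditions with $p\ge0$ are
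$L_0\al\in\C\al$ and, for $\spn$, $\al^t\s L_1\al=0$.
\end{proof}

\begin{theorem}\label{T:lie}
The space $\gb$ is a Lie algebra under the pointwise commutator. For
$\g=\gln$ it is also closed under multiplication.
\end{theorem}

\begin{proof}
Conjugation preserves products, and a product of holomorphic matrices is
holomorphic.
\end{proof}

\section{Almost graded structure}\label{S:grad}

For $a,b\in\Z$ put
\[
 V(a,b)=\{L\in\gb\mid \ord_{P_+}L\ge a,\ \ord_{P_-}L\ge-b-g\}.
\]
The subspace of degree $m$ in \cite{KS} is $V(m,m)$. It meets the next one in
$V(m+1,m)$, so the sum of these subspaces can be direct only if
\begin{equation}\label{E:reg}
 V(m+1,m)=0\quad\text{for all }m .
\end{equation}
We call the data $(P_\pm,\ga_s,\al_s)$ \emph{regular} if \eqref{E:reg} holds.

Regularity can fail. Let $\g=\sln$, $n\ge2$, $g=1$ and $K=n$. A constant
matrix is a Lax operator if every $\al_s$ is its eigenvector. This amounts to
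$n(n-1)<\dim\g$ linear conditions, so $V(0,-1)\neq0$.

\begin{theorem}\label{T:grad}
Put $c=0$ if the data are regular, and $c=g+2K$ otherwise. There are subspaces
$\g_m\subseteq V(m,m+c)$ such that
\begin{itemize}
\item[$1^\circ$.] $\dim\g_m=\dim\g$;
\item[$2^\circ$.] $\gb=\bigoplus_{m\in\Z}\g_m$;
\item[$3^\circ$.] $[\g_k,\g_l]\subseteq\bigoplus_{m=k+l}^{k+l+g+3c}\g_m$.
\end{itemize}
For regular data $\g_m=V(m,m)$, and the upper limit in $3^\circ$ is $k+l+g$.
\end{theorem}

\begin{proof}
Let $\ell_m(L)\in\g$ be the $m$th Laurent coefficient of $L$ in a fixed
coordinate at $P_+$. We first show that for all $m$
\begin{equation}\label{E:two}
 V(m+c+1,m)=0,\qquad \ell_mV(m,m+c)=\g .
\end{equation}

Suppose the data are regular. The first equality is \eqref{E:reg}; it says
that $\ell_m$ is injective on $V(m,m)$. In an eigenbasis of $\ad h$,
admissibility means that a coordinate with eigenvalue $j$ has order at least
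$-j$. For germs with at most double poles these are $\sum(2-j)=2\dim\g$
linear conditions, since $\tr\ad h=0$. Riemann's inequality for the divisor
$-mP_++(m+g)P_-+2\sum\ga_s$ therefore gives
\[
 \dim V(m,m)\ge(2K+1)\dim\g-2K\dim\g=\dim\g .
\]
So $\ell_m:V(m,m)\to\g$ is bijective.

Suppose $c=g+2K$. A nonzero entry of an element of $V(m+c+1,m)$ would have
more zeros than poles, so this space is zero. The divisor
$-mP_++(m+c+g)P_--2\sum\ga_s$ has degree $2g$ and hence no base points. Its
Riemann--Roch space thus contains a function $f$ of order exactly $m$ at
$P_+$. Since $f$ vanishes twice at every $\ga_s$, we have
$f\g\subseteq V(m,m+c)$. This proves \eqref{E:two}.

Now fix $m$. As $b$ runs from $m-c-1$ to $m+c$, the spaces $\ell_mV(m,b)$
increase from $0$ to $\g$. Choose a basis of $\g$ adapted to this flag, lift
each basis vector to $V(m,b)$ with the least possible $b$, and let $\g_m$ be
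the span of the lifts. For regular data this is $V(m,m)$. The map
$\ell_m:\g_m\to\g$ is bijective, which gives $1^\circ$. It also shows that
nonzero elements of $\g_m$ have order exactly $m$ at $P_+$, so the sum of the
$\g_m$ is direct.

By the choice of the lifts, $V(m,b)\subseteq\g_m+V(m+1,b)$ for every $b$.
Iterating until we reach $V(b+c+1,b)=0$, we get
\[
 V(a,b)\subseteq\g_a\oplus\g_{a+1}\oplus\dots\oplus\g_{b+c}.
\]
Every Lax operator lies in some $V(a,b)$, which gives $2^\circ$. Adding the
orders at $P_\pm$ shows that $[\g_k,\g_l]\subseteq V(k+l,k+l+g+2c)$, which
gives $3^\circ$.
\end{proof}

The theorem includes $\gln$, but in this case \cite{KS} uses a particular
grading, which is recovered as follows. By Lemma~\ref{L:gauge},
$\tr L=\tr\widetilde L$ is holomorphic at the $\ga_s$. Hence
$\overline{\gln}=\overline{\sln}\oplus\A\cdot1$, where $\A$ is the algebra of
meromorphic functions with poles only at $P_\pm$. Let $\{A_m\}$ be a basis of
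$\A$ with $\ord_{P_+}A_m=m$ and with $m+\ord_{P_-}A_m$ bounded below. The
Krichever--Novikov basis \cite{KN} is one such, and the above proof with
$c=g+2K$, applied to scalars, also produces one. Since $\A\cdot1$ is central,
the spaces $\sln_m\oplus\C A_m\cdot1$ satisfy $1^\circ$--$3^\circ$ with the
same limits as for $\sln$.

\section{Local central extensions}\label{S:ext}

Let $\cL$ be a meromorphic matrix $1$-form with poles only at $P_\pm$ and the
$\ga_s$, taking values in $\g$ if $\g=\son$ or $\spn$. As in \cite[\S4]{KS},
assume that at each $\ga_s$
\[
 \cL=\Bigl(\frac{\al\circ\eta}{z}+\cL_0+\cL_1z+\cdots\Bigr)dz,\qquad
 \eta^t\s\al=1,\quad \cL_0\al\in\C\al,
\]
for some $\eta$, and that $\al^t\s\cL_1\al=0$ for $\spn$. Such forms exist by
the Riemann--Roch theorem: the pole at $P_-$ is unrestricted, so finite jets
at the $\ga_s$ can be prescribed at will.

\begin{theorem}\label{T:loc}
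For every such $\cL$ and all $L,L'\in\gb$, the form
$\theta=\tr(L\,dL'-[L,L']\cL)$ is holomorphic outside $P_\pm$. The formula
\[
 \chi(L,L')=\res_{P_+}\theta
\]
defines a $2$-cocycle on $\gb$, local for each of the gradings of
Section~\ref{S:grad}.
\end{theorem}

\begin{proof}
At $\ga_s$ take $h=\res_{\ga_s}\cL$. The assumptions say that
$\cL=(h/z+R)\,dz$ with $R$ admissible. Since
$d\widetilde L'=z^h(dL'+[h,L']\,dz/z)z^{-h}$ and
$\tr(L[h,L'])=-\tr([L,L']h)$, we have
\[
 \theta=\tr\bigl(\widetilde L\,d\widetilde L'
        -[\widetilde L,\widetilde L']\,\widetilde R\,dz\bigr).
\]
This is holomorphic by Lemma~\ref{L:gauge}.

The sum $\chi(L,L')+\chi(L',L)$ is the residue of $d\tr(LL')$. By the Jacobi
identity, the cyclic sum of $\chi([L,L'],L'')$ is the residue of
$d\tr([L,L']L'')$. Both vanish, so $\chi$ is a cocycle.

For each of our gradings there is a constant $C$ such that elements of $\g_m$
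have order at least $\pm m-C$ at $P_\pm$. Hence for $L\in\g_k$, $L'\in\g_l$
we have $\ord_{P_\pm}\theta\ge\pm(k+l)-C'$, with $C'$ independent of $k,l$.
If $|k+l|\ge C'$, then $\theta$ has at most one pole on $\Gamma$, and
$\chi(L,L')=0$ by the residue theorem.
\end{proof}

\appendix
\section{Data in general position}

\begin{proposition}
Let $g\ge2$ and $K=ng$. Let $\g$ be $\sln$ with $n\ge2$, $\son$ with $n\ge3$,
or $\spn$ with $(n,g)\ne(1,2)$. On every $\Gamma$, the data
$(P_\pm,\ga_s,\al_s)$ are regular outside a countable union of proper
analytic subsets.
\end{proposition}

The exceptions are necessary. For $\mathfrak{so}(2)$, and for
$\mathfrak{sp}(2)$ with $g=2$, there is always a nonzero constant Lax
operator, and it lies in $V(0,-1)$.

\begin{proof}
By Lemma~\ref{L:gauge}, admissible germs are the local sections of a vector
bundle $E$, glued from trivial bundles by conjugation with $z^h$ on a circle
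around each $\ga_s$. We use Grauert's theorems \cite[Ch.~10]{GR}: in a
holomorphic family of bundles on $\Gamma$ over a manifold, the members with a
nonzero section form a closed analytic subset, and spaces of sections of
constant dimension form a holomorphic bundle. ``General'' will mean outside a
proper analytic subset.

Fix a non-Weierstrass point $P$ and put $M=(g-1)P$. Then $H^0(M)=\C$, and up
to a factor there is one holomorphic differential $\w$ with $(\w)\ge M$. Its
order at $P$ is exactly $g-1$, so it has a zero $Q\neq P$. When $P_+$ and
$P_-$ merge at $P$, every $V(m+1,m)$ becomes $H^0(E(M))$. The space of data
is connected, so it suffices to find one system $(\ga_s,\al_s)$ with
$H^0(E(M))=0$.

\smallskip
1) \emph{Adding points.} The absence of sections survives a small change of a
gluing matrix $\Psi$ on a fixed circle. In a new disc take
$\Psi=\diag(z-a_1,\dots,z-a_n)$ for $\sln$, or
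$\Psi=\bigl(\frac{z-a_1}{z-a_2}\bigr)^h$ for $\son$, with distinct small
$a_i$. This adds $n$, respectively two, weak singularities.

For $\spn$ one weak singularity can be split in two. Take
\[
 \Psi=\frac1{z^2-\eps^2}
 \begin{pmatrix}z^3-3\eps^2z&-\eps\\ \eps(z^2+\eps^2)&z\end{pmatrix}
\]
in the basis $\al,\eta$, and the identity on the orthogonal complement. For
$\eps=0$ this is $z^h$. For $\eps\ne0$ put $\al_\pm=\al\mp2\eps^2\eta$. Then
$\det\Psi=1$ and $\Psi\al_\pm$ vanishes at $z=\pm\eps$. Hence
$\Psi\cdot(z\mp\eps)^{-\al_\pm\circ\eta}$ is holomorphic and invertible at
that point, as required.

\smallskip
2) \emph{The algebras $\sln$ and $\spn$, $n\ge2$.} By 1) we may take $K=2n$.
Let the $\al_s$ run twice through the standard basis for $\sln$, and once
through a symplectic basis for $\spn$. Choose the matrices $h_s$ diagonal in
this basis. Let $\ft$ be the diagonal Cartan subalgebra, with root vectors
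normalized by $\tr(e_\la e_{-\la})=1$. Then
\[
 E=(\ft\otimes\mathcal O)\oplus\bigoplus_\la\mathcal O(D_\la)\,e_\la,\qquad
 D_\la=\sum_s\la(h_s)\ga_s=q+q'-p-p'.
\]
The points $p,p',q,q'$ depend on $\la$. They are distinct, except for the
long roots of $\spn$, where $p=p'$ and $q=q'$. If $\w(q')\neq0$ then
$\dim H^0(M+q+q')=2$. So for general $\ga_s$ all $H^0(M+D_\la)$ vanish, and
$H^0(E(M))=\ft$.

Choose a basis $\Delta$ of $\ft^*$ consisting of roots with four distinct
points. For $\la\in\Delta$ there are unique functions
$F_\la\in H^0(M+D_\la+p)$ and $G_\la\in H^0(M-D_\la+q)$ with
$F_\la(p)=G_\la(q)=1$. For general points,
\[
 c_\la=\res_pG_\la\w+\res_qF_\la\w\neq0 .
\]
To see this, put $q=Q$ and keep $p,p',q'$ general. The spaces
$H^0(M\pm D_\la)$ are still zero, so $c_\la$ is holomorphic near this
position. The second residue vanishes. The first does not: $G_\la(q')=0$, so
$G_\la$ is not in $H^0(M+p')=\C$ and has a simple pole at $p$.

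Let $X_s$ be the sum of the $e_\la$ with $p=\ga_s$ and the $e_{-\la}$ with
$q=\ga_s$, where $\la\in\Delta$. Replace $\al_s$ by $\exp(\eps X_s)\al_s$.
The new condition at $\ga_s$ is that $\exp(-\eps\ad X_s)L$ satisfy the old
one. This is a linear system on $\g\otimes H^0(M+2\sum\ga_s)$, holomorphic in
$\eps$. Suppose it has a nonzero solution for all small $\eps$. Then it has a
solution $x+\eps A+\eps^2B+\cdots$ with $0\ne x\in\ft$.

To first order, $A-[X_s,x]$ satisfies the old condition at $\ga_s$. So for
$\la\in\Delta$ the components of $A$ along $e_\la$ and $e_{-\la}$ are
$-\la(x)F_\la$ and $\la(x)G_\la$. To second order,
$\tr\bigl(y(B-[X_s,A])\bigr)$ is holomorphic at $\ga_s$ for every $y\in\ft$.
The residue theorem for $\tr(yB)\w$ gives
\[
 0=\sum_s\res_{\ga_s}\tr([y,X_s]A)\,\w=\sum_{\la\in\Delta}c_\la\la(x)\la(y).
\]
Since $\Delta$ is a basis, $x=0$, a contradiction.

\smallskip
3) \emph{The algebra $\son$.} Write $E_j$ for the bundle of
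$\mathfrak{so}(j)$. Let $W_j$ be the bundle of $\C^j$-valued germs $v$ with
$z^hv$ holomorphic. This means that at $\ga_s$ the pole of $v$ is at most
simple, its residue lies in $\C\al_s$, and $\al_s^tv$ vanishes. We have
$E_3\cong W_3$, and $E_{j+1}\cong E_j\oplus W_j$ when all $\al_s$ lie in
$\C^j$. By induction it suffices to prove that $H^0(W_j(M))=0$ for a general
system of $K$ points, $3\le j\le n$. By 1) we may take $K=j$ or $K=j+1$.

Take general $\ga_1,\dots,\ga_j$ and a basis $\al_1,\dots,\al_j$ of isotropic
vectors. If $K=j+1$, add $\ga_0=Q$ with an isotropic $\al_0=\sum b_s\al_s$
such that $b_1\al_1^t\al_0\ne0$. This is possible because the isotropic
quadric is irreducible.

Let $v\in H^0(W_j(M))$. By the residue theorem for $v\w$, there are no poles
at $\ga_1,\dots,\ga_j$. If $K=j$, then $v$ is constant and orthogonal to a
basis, so $v=0$. If $K=j+1$, then $v=v_0+ru\al_0$, where $v_0$ and $r$ are
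constant and $1,u$ is a basis of $H^0(M+Q)$. The conditions
$\al_s^tv(\ga_s)=0$ and $\al_0^tv_0=0$ give
$r\sum_{s\ge1}b_su(\ga_s)\al_s^t\al_0=0$. The sum is nonzero for general
$\ga_1$. So $r=0$, and again $v=0$.

\smallskip
4) \emph{The algebra $\mathfrak{sp}(2)$, $g\ge3$.} By 1) we may take $K=3$.
Choose pairwise independent $\al_s$ with zero sum, and write a section of
$E(M)$ as $\sum f_s\,\al_s\circ\al_s$. Conditions \eqref{E:adm} and
\eqref{E:admsp} say that $f_s\in H^0(M+2\ga_s)$ and that $\sum_{t\ne s}f_t$
vanishes twice at $\ga_s$.

Choose a coordinate at $P$ with $\w=z^{g-1}dz$. For $y$ near $P$, including
$y=P$, the space $H^0(M+2y)$ has a basis $1,u_y$ holomorphic in $y$. The form
$u_y\w$ has no residue, so after normalization
\[
 u_y(z)=z^{1-g}\bigl((z-y)^{-2}+H(z,y)\bigr)
\]
with $H$ holomorphic. Write $f_s=b_s+r_su_{\ga_s}$. Then
$\sum_{t\neq s}k_{st}r_t=0$, where $k_{st}=u_{\ga_t}'(\ga_s)$. This system has
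determinant $k_{12}k_{23}k_{31}+k_{21}k_{32}k_{13}$. If $z(\ga_s)=\eps x_s$
and $\eps\to0$, then
\[
 \eps^{g+2}k_{st}\longrightarrow
 \frac{(g-1)x_t-(g+1)x_s}{x_s^g(x_s-x_t)^3}.
\]
For $(x_1,x_2,x_3)=(g-1,g+1,-1)$ this limit is zero only for $(s,t)=(1,2)$.
So the determinant is nonzero for small $\eps\neq0$, and all $r_s$ vanish.
Then $b_s+b_t=0$ for all $s\ne t$, and the section is zero.
\end{proof}

\end{document}
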